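\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem*{xthm}{Theorem}
\newtheorem*{xcor}{Corollary}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\baselineskip=17pt

\title{The Northcott region for zeta functions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For which complex numbers $s$ are there only finitely many function fields over $\F_q$ with $|\zeta_K^*(s)|$ below any given bound?
G\'en\'ereux, Lal\'in and Li left this open in the strip $\frac12-\frac{\log 2}{\log q}\leq\re s\leq\frac12$.
We show that the answer changes along a curve which touches the critical line only where $q^s=\sqrt q$.
When $q$ is a square we find the equation of this curve, and so determine the Northcott region up to its boundary.
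The real axis and the half-plane $\re s\geq\frac12$ are settled for every $q$.
\end{abstract}

\subsection*{Introduction}

In \cite{glli}, Section 1, the following problem is posed, after work of Pazuki and Pengo on number fields \cite{pape}.
Let $K$ run over the isomorphism classes of function fields in one variable with full constant field $\F_q$.
Let $\zeta_K^*(s)$ be the first nonzero Laurent coefficient of the zeta function of $K$ at $s=\sigma+i\tau$, and put
\[
S(s,B)=\{K : |\zeta_K^*(s)|\leq B\}.
\]
The point $s$ has the \emph{Northcott property} if $S(s,B)$ is finite for every $B>0$. The problem is to find these points.

By \cite{glli}, Theorem 1.2, the property holds for $\sigma<\frac12-\frac{\log 2}{\log q}$.
It fails for $\sigma>1$, and for $\sigma>\frac12$ if $q\equiv 1 \bmod 4$.
There the set $S(s,B)$ is shown to be infinite for large $B$, and for every $B>0$ if $q\equiv1\bmod 4$ and $\frac12<s\leq 1$.
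The strip $\frac12-\frac{\log 2}{\log q}\leq\sigma<\frac12$ is left open (see \cite{glli}, Figure 1).
So is the critical line, where the results of \cite{glli}, Section 5, concern the vanishing of $\zeta_K(s)$ and not the size of $\zeta_K^*(s)$.

For $\sigma\leq\frac12$ we define
\[
F(s)=(1-2\sigma)\log q-\sup_{m\geq 1}\ \frac{q^{m/2}-1}{m}\,\log\bigl|1-q^{m(s-1)}\bigr| .
\]
We shall see that for each $\tau$ the equation $F(\sigma+i\tau)=0$ has exactly one solution $\sigma=\alpha_q(\tau)\leq\frac12$.

\begin{xthm}
For every prime power $q$ and every real $\tau$ there is a number $\sigma_q(\tau)\leq\frac12$ such that the following statements hold for $s=\sigma+i\tau$.
\begin{enumerate}[(a)]
\item If $\sigma<\sigma_q(\tau)$, then $s$ has the Northcott property.
\item If $\sigma>\sigma_q(\tau)$ or $\sigma=\frac12$, then $S(s,B)$ is infinite for every $B>0$, unless $q^s$ is real and larger than $q$. In that case $S(s,B)$ is empty for $B\leq1$ and infinite for $B>1$.
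\item We have $\sigma_q(\tau)\geq\alpha_q(\tau)$, with equality for all $\tau$ if $q$ is a square.
\item We have $\sigma_q(\tau)=\frac12$ if and only if $q^{i\tau}=1$.
\end{enumerate}
\end{xthm}

Two questions are not decided here: what happens at the boundary points $\sigma=\sigma_q(\tau)<\frac12$, and the exact value of $\sigma_q(\tau)$ for general $\tau$ when $q$ is not a square.
In the last section we show that an answer to the second one would decide whether the Drinfeld--Vl\u{a}du\c{t} bound is attained over $\F_q$.

The lower bounds come from the asymptotic theory of Tsfasman and Vl\u{a}du\c{t} \cite{tsvl}.
The small values come from fields in which all places of small degree are controlled.
The closest results for number fields are in \cite{gela}, where towers of bounded root discriminant make the property fail near the negative integers, and in \cite{cpp}, Theorem 1.1, which treats real $s\geq\frac12$.
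Standard facts on function fields are used as in \cite{sti}.

\subsection*{The limit formula}

Let $K$ have genus $g$ and $B_m$ places of degree $m$, and put $N_k=\sum_{m\mid k}mB_m$. By Weil's theorem
\[
\zeta_K(s)=\frac{P_K(q^{1/2-s})}{(1-q^{-s})(1-q^{1-s})},\qquad P_K(u)=\prod_{j=1}^{2g}(1-\omega_ju),
\]
where the $\omega_j$ have absolute value one and are permuted by complex conjugation. Moreover
\[
a_k:=-\sum_j\omega_j^k=(N_k-q^k-1)q^{-k/2},\qquad |a_k|\leq 2g,
\]
and for $0<|u|<1$ we have
\begin{equation}\label{log}
\log|P_K(u)|=\re\sum_{k\geq1}\frac{a_ku^k}{k},\qquad |P_K(1/u)|=|u|^{-2g}|P_K(u)| .
\end{equation}
If $P_K$ vanishes to order $\mu\geq0$ at $u$, we write
\[
P_K^*(u)=(\log q)^\mu\prod_{\omega_ju\neq1}|1-\omega_ju| .
\]
Then $|\zeta_K^*(s)|=C(s)P_K^*(q^{1/2-s})$, where $C(s)>0$ does not depend on $K$. Off the unit circle $P_K^*=|P_K|$.

On the unit circle we compare $P_K^*$ with a value slightly inside, as in \cite{sou}.
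Let $|u|=1$ and $\frac12<\rho<1$.
For $|z|=1$ we have $|1-\rho z|^2=(1-\rho)^2+\rho|1-z|^2\geq\rho|1-z|^2$.
Applying this to the factors with $\omega_ju\neq1$ we obtain
\begin{equation}\label{shift}
\log P_K^*(u)\leq\log|P_K(\rho u)|+g\log\frac1\rho+\mu\log\frac{\log q}{1-\rho}.
\end{equation}
The last logarithm is positive.
The numbers $\re\frac{1+\rho\omega_ju}{1-\rho\omega_ju}$ are positive, and $\mu$ of them are equal to $\frac{1+\rho}{1-\rho}$. Their sum gives
\begin{equation}\label{order}
\mu\leq(1-\rho)\Bigl(2g-2\re\sum_{k\geq1}a_k\rho^ku^k\Bigr).
\end{equation}

By a \emph{family} we mean a sequence of function fields with full constant field $\F_q$ and $g\to\infty$, such that all the limits $\phi_m=\lim B_m/g$ exist.
By Weil's bound and a diagonal argument, every sequence with $g\to\infty$ contains a family.
Put $\nu_k=\lim N_k/g=\sum_{m\mid k}m\phi_m$.
The basic inequality (see \cite{tsvl}, Corollary A$'$) states that every family satisfies
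\begin{equation}\label{basic}
\sum_{k\geq1}\nu_kq^{-k/2}=\sum_{m\geq1}\frac{m\phi_m}{q^{m/2}-1}\leq1 .
\end{equation}
Hence the function
\[
W(u)=-\re\sum_{k\geq1}\frac{\nu_kq^{-k/2}u^k}{k}=\sum_{m\geq1}\phi_m\log\bigl|1-q^{-m/2}u^m\bigr|
\]
is continuous for $|u|\leq1$. We check that along the family
\begin{align}
\lim\tfrac1g\log|P_K(u)|&=-W(u)&&\text{if }|u|<1,\label{inside}\\
\limsup\tfrac1g\log P_K^*(u)&\leq-W(u)&&\text{if }|u|=1.\label{circle}
\end{align}
Limit formulas of this kind are known (see \cite{tsvl} and \cite{zyk}, Section 5).

We have $a_k/g\to\nu_kq^{-k/2}$ and $|a_k/g|\leq2$, so \eqref{inside} follows from \eqref{log} by dominated convergence.
In the same way \eqref{order} and \eqref{basic} give $\limsup\mu/g\leq4(1-\rho)$ for every $\rho$, so $\mu/g\to0$.
By \eqref{shift} the left side of \eqref{circle} is then at most $-W(\rho u)+\log(1/\rho)$, and we let $\rho$ tend to $1$.

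\subsection*{The towers}

We use two kinds of families. For the first one let $q^m=\ell^2$ be a square, and consider the equations
\[
x_{i+1}^\ell+x_{i+1}=\frac{x_i^\ell}{x_i^{\ell-1}+1}\qquad(i\geq1).
\]
In \cite{gast} it is proved that they define a tower with steps of degree $\ell$ and full constant field $\F_{\ell^2}$, in which the genus tends to infinity and the ratio of the number of rational places to the genus tends to $\ell-1$.
The coefficients lie in the prime field. So the same equations define a tower over $\F_q$ with $N_m/g\to q^{m/2}-1$.
A family contained in this tower has $\sum_{d\mid m}d\phi_d=q^{m/2}-1$.
Since $q^{d/2}-1<q^{m/2}-1$ for $d<m$, inequality \eqref{basic} forces
\begin{equation}\label{vertex}
\phi_m=\frac{q^{m/2}-1}{m},\qquad \phi_d=0\quad\text{for }d\neq m .
\end{equation}
This use of the descended tower is taken from Ballet and Rolland \cite{baro}.

If $q$ is not a square, only even $m$ occur in \eqref{vertex}, and we also need a family dominated by its rational places.
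We obtain it by making the other small places inert.
Composita of towers are used in a similar way in \cite{hst}; see also \cite{leb}.

Let $K_0$ be a function field over $\F_q$, let $T$ be a finite set of places and let $n\geq2$.
Fix a place $R\notin T$ of degree at least $n$.
By weak approximation there is a monic polynomial of degree $n$ over $K_0$ with the following properties.
It is Eisenstein at $R$.
At each place outside $T$ of degree smaller than $n$ it is integral with irreducible reduction.
At each place of $T$ it has $n$ distinct roots in the completion; this is an open condition by Hensel's lemma.
We denote by $E(K_0,T,n)$ the field generated by a root.
It has degree $n$ over $K_0$, and full constant field $\F_q$ because $R$ is totally ramified.
The places of $T$ split completely in it, and every other place of degree smaller than $n$ is inert.

Serre's class field towers (see \cite{ser} or \cite{nixi}, Chapter 5) give, for every $q$, an infinite tower $K_0\subset K_1\subset\cdots$ of unramified extensions with full constant field $\F_q$, in which a rational place $Q$ of $K_0$ splits completely.
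The genus $g_0$ of $K_0$ is at least $2$.
If $d_i=[K_i:K_0]$, then $g(K_i)-1=d_i(g_0-1)$.

Let $E=E(K_0,\{Q\},n)$ and $E_i=EK_i$.
The polynomial defining $E$ is still Eisenstein at the places of $K_i$ above $R$.
So $[E_i:K_i]=n$ and the constant field of $E_i$ is $\F_q$.
The extension $E_i/E$ is unramified of degree $d_i$, hence
\[
\frac{nd_i}{g(E_i)}\longrightarrow\gamma:=\frac{n}{g(E)-1}>0 .
\]
There are $nd_i$ rational places of $E_i$ above $Q$, and every other place of $E_i$ has degree at least $n$. Therefore
\[
N_k(E_i)=nd_i\quad(k<n),\qquad nd_i\leq N_k(E_i)\leq nN_k(K_i)\quad(k\geq n).
\]
We pass to a subsequence along which both $(K_i)$ and $(E_i)$ are families, and we mark the invariants of $(E_i)$ with a prime.
Then $\nu_k'=\gamma$ for $k<n$, and $0\leq\nu_k'-\gamma\leq\gamma(g_0-1)\nu_k$ for $k\geq n$.
By \eqref{basic} for $(K_i)$ we get, for $|u|\leq1$,
\begin{equation}\label{rational}
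\Bigl|W'(u)-\gamma\log\bigl|1-q^{-1/2}u\bigr|\Bigr|\leq\gamma(g_0-1)\sum_{k\geq n}\frac{\nu_kq^{-k/2}}{k}\leq\frac{\gamma(g_0-1)}{n}.
\end{equation}
Here $g_0$ does not depend on $n$.

The two constructions show that, for every $q$,
\begin{equation}\label{positive}
\text{if $|u|\leq1$ and $u\notin[0,1]$, then some family has $W(u)>0$.}
\end{equation}
Indeed, if $u$ is not real then $u^2$ is not a positive real number, so $\re u^m\leq0$ for some even $m$.
Then $|1-q^{-m/2}u^m|>1$ and we use \eqref{vertex}.
If $u$ is negative we use \eqref{rational}, with $n$ so large that $(g_0-1)/n<\log(1+q^{-1/2}|u|)$.

\subsection*{The left half-plane}

Let $\sigma\leq\frac12$ and put $u=q^{s-1/2}$ and $r=|u|\leq1$. We write
\[
c_m(u)=\frac{q^{m/2}-1}{m}\log\bigl|1-q^{-m/2}u^m\bigr|,\qquad F_m(s)=-2\log r-c_m(u),
\]
so that $F=\inf_mF_m$. With $b=q^{-m/2}u^m$ we have
\[
|mc_m(u)|,\ \ \Bigl|r\frac{\partial c_m}{\partial r}\Bigr|\ \leq\ (q^{m/2}-1)\frac{|b|}{1-|b|}\ \leq\ 1 .
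\]
The first bound shows that $0\leq\sup_mc_m(u)\leq1$.
The second one shows that $\partial F_m/\partial\sigma$ lies between $-3\log q$ and $-\log q$.
So $F$ is continuous and strictly decreasing in $\sigma$. It tends to $+\infty$ as $\sigma\to-\infty$, and $F(\frac12+i\tau)\leq0$.
This proves that $\alpha_q(\tau)$ is well defined.

Now let $\sigma<\frac12$. We define
\[
\lambda(s)=\liminf_{g\to\infty}\frac1g\log|\zeta_K^*(s)|,
\]
where $K$ runs over all function fields with full constant field $\F_q$.
There are finitely many such fields of each genus (see \cite{glli}, Lemma 3.2).
Hence $s$ has the Northcott property if $\lambda(s)>0$, while $S(s,B)$ is infinite for every $B>0$ if $\lambda(s)<0$.

By \eqref{log} and \eqref{inside}, along any family we have
\begin{equation}\label{rate}
\lim\frac1g\log|\zeta_K^*(s)|=-2\log r-W(u)=-2\log r-\sum_{m\geq1}t_mc_m(u),
\end{equation}
where $t_m=m\phi_m/(q^{m/2}-1)$. The $t_m$ are nonnegative and their sum is at most one by \eqref{basic}.
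The lower limit $\lambda(s)$ is attained along some family, and $\sup_mc_m(u)\geq0$. Using also the families \eqref{vertex}, we find
\begin{equation}\label{sandwich}
F(s)\leq\lambda(s)\leq F_m(s)\qquad\text{whenever $q^m$ is a square.}
\end{equation}
In particular $\lambda=F$ if $q$ is a square.

We check that $\lambda$ is strictly decreasing in $\sigma$ for every $q$.
For $|z|=1$ the function $|1-Xz|^2/X=X+X^{-1}-2\re z$ is increasing for $X\geq1$.
We apply this with $X=q^{1/2-\sigma}$ to the $2g$ factors of $P_K(q^{1/2-s})$ and obtain
\[
\lambda(\sigma'+i\tau)\geq\lambda(\sigma+i\tau)+(\sigma-\sigma')\log q\qquad(\sigma'<\sigma<\tfrac12).
\]
We can now define
\[
\sigma_q(\tau)=\sup\{\sigma<\tfrac12:\lambda(\sigma+i\tau)>0\}.
\]
Then $\lambda>0$ for $\sigma<\sigma_q(\tau)$, and $\lambda<0$ for $\sigma_q(\tau)<\sigma<\frac12$.
This proves (a), and (b) for $\sigma<\frac12$. Part (c) follows from \eqref{sandwich}.

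If $q^{i\tau}=1$ then every $c_m(u)$ is negative, so $F(s)=(1-2\sigma)\log q$ and $\sigma_q(\tau)=\frac12$.
If $q^{i\tau}\neq1$ then \eqref{positive} gives a family with $W(q^{i\tau})>0$.
Since $W$ is continuous, the limit \eqref{rate} is negative for $\sigma$ close to $\frac12$, so $\sigma_q(\tau)<\frac12$. This proves (d).

\subsection*{The right half-plane}

It remains to prove (b) for $\sigma\geq\frac12$. Now we put $u=q^{1/2-s}$, so that again $|u|\leq1$.
If $q^{i\tau}\neq1$, then \eqref{positive}, \eqref{inside} and \eqref{circle} give a family along which $|\zeta_K^*(s)|$ tends to zero exponentially in $g$.
Since $\zeta_K$ is a function of $q^{-s}$, we may assume from now on that $s=\sigma$ is real.

Let $\sigma>1$. The Euler product shows that $\zeta_K(\sigma)>1$ for every $K$.
As in \cite{cpp}, we approach $1$ by making the small places inert.
The field $K=E(\F_q(x),\emptyset,n)$ has $N_k=0$ for $k<n$ and $N_k\leq n(q^k+1)$ for all $k$. Hence
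\[
0<\log\zeta_K(\sigma)=\sum_{k\geq n}\frac{N_k}{k}q^{-k\sigma}\leq\sum_{k\geq n}(q^k+1)q^{-k\sigma},
\]
which tends to zero as $n\to\infty$. So $S(\sigma,B)$ is infinite for every $B>1$.

Let $\frac12\leq\sigma\leq1$.
Here we prescribe the small places and average over the others, a device which goes back to Chowla \cite{cho}.
Let $p$ be the characteristic and let $n$ be large. The implied constants depend only on $q$ and $\sigma$.
Let $D\in\F_q[x]$ be the product of the monic irreducible polynomials of degree at most $n$, so that $\deg D\leq2q^n$.
By the Chinese remainder theorem there is a polynomial $f_0$ of degree smaller than $\deg D$ whose residue modulo each prime factor of $D$ has nonzero trace to $\F_p$.
Put $d=4q^n+1$ and $h=d-\deg D\geq d/2$. We consider the fields
\[
K=\F_q(x,y),\qquad y^p-y=f(x),\qquad f=f_0+Df_1,
\]
where $f_1$ runs over the monic polynomials of degree $h$, and we write $\E$ for the mean over $f_1$.
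As $\deg f=d$ is prime to $p$, the infinite place is totally ramified, the constant field is $\F_q$ and $2g=(p-1)(d-1)$. Moreover
\[
q^{k/2}a_k=N_k-q^k-1=\sum_{\xi\in\F_{q^k}}\varepsilon(\xi),
\]
where $\varepsilon(\xi)=p-1$ if the trace of $f(\xi)$ from $\F_{q^k}$ to $\F_p$ is zero, and $\varepsilon(\xi)=-1$ otherwise.

Suppose that $k\leq h$ and that $\xi\in\F_{q^k}$ has degree $e$ over $\F_q$.
The trace of $f(\xi)$ from $\F_{q^k}$ is $k/e$ times its trace from $\F_{q^e}$.
If $p$ divides $k/e$ then $\varepsilon(\xi)=p-1$, and there are at most $q^{k/2}$ such elements $\xi$.
If $p$ does not divide $k/e$ and $e\leq n$, then $\varepsilon(\xi)=-1$ by the choice of $f_0$.
If $p$ does not divide $k/e$ and $e>n$, then $D(\xi)\neq0$. As $e\leq h$, the value $f(\xi)$ is then uniformly distributed in $\F_{q^e}$, so $\E\,\varepsilon(\xi)=0$.
It follows that the means $b_k=\E\,a_k$ satisfy
\begin{equation}\label{means}
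\begin{aligned}
b_k&\leq p-q^{k/2}&&(k\leq n),\\
-dq^{-k/2}\leq b_k&\leq p&&(k\leq h),\\
|b_k|&\leq pd&&(k>h).
\end{aligned}
\end{equation}
By \eqref{log} we obtain, for $0<\rho<1$,
\begin{equation}\label{meanlog}
\E\log|P_K(\rho)|\leq-\sum_{k\leq n}\frac{q^{k/2}\rho^k}{k}+p\log\frac1{1-\rho}+\frac{pd\rho^{h}}{1-\rho}.
\end{equation}

When $\frac12<\sigma\leq1$ we take $\rho=q^{1/2-\sigma}$.
The right side is $-\sum_{k\leq n}q^{k(1-\sigma)}/k+O(1)$, which tends to $-\infty$.
Choosing for each $n$ a field whose value is at most the mean, we get $\zeta_K^*(\sigma)\to0$.

When $\sigma=\frac12$ we take $\rho=1-4(\log d)/d$. Then $\rho^h\leq d^{-2}$ and $\rho^n\to1$.
So the last term of \eqref{meanlog} is bounded, and
\[
\E\log|P_K(\rho)|\leq-\frac{q^{n/2}}{2n}+O(n).
\]
Let $\mu$ be the order of vanishing of $P_K$ at $1$. By \eqref{order} and \eqref{means},
\[
\E\,\mu\leq(1-\rho)\Bigl(pd+2d\sum_{k\geq1}q^{-k/2}+\frac{2pd\rho^h}{1-\rho}\Bigr)=O(n).
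\]
Both $g\log(1/\rho)$ and $\log\frac{\log q}{1-\rho}$ are $O(n)$ too. So the mean of \eqref{shift} gives
\[
\E\log P_K^*(1)\leq-\frac{q^{n/2}}{2n}+O(n^2).
\]
Thus there are a constant $c>0$ and fields of arbitrarily large genus $g$ with
\[
0<|\zeta_K^*(\tfrac12)|\leq\exp\bigl(-c\sqrt g/\log g\bigr).
\]
This completes the proof of the Theorem.

\subsection*{The largest half-plane}

Let $A(q)=\limsup_{g\to\infty}N_1/g$ be Ihara's constant.
The Drinfeld--Vl\u{a}du\c{t} bound $A(q)\leq\sqrt q-1$ is contained in \eqref{basic}, and it is attained when $q$ is a square.
Let $\beta_q<\frac12$ be the solution of
\[
(1-2\beta_q)\log q=(\sqrt q-1)\log\bigl(1+q^{\beta_q-1}\bigr).
\]

\begin{xcor}
For every $q$, all points with $\re s<\beta_q$ have the Northcott property.
Moreover $\sigma_q(\pi/\log q)=\beta_q$ if and only if $A(q)=\sqrt q-1$.
In particular $\beta_q$ cannot be replaced by a larger number when $q$ is a square.
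\end{xcor}

For $0<r\leq1$ and real $t\geq1$ put $X=q^{t/2}$, $b=r^t/X$ and
\[
C_t(r)=\frac{X-1}{t}\log(1+b).
\]
Then $c_m(u)\leq C_m(|u|)$ and $c_1(-r)=C_1(r)$.
We check that $C_t(r)$ is strictly decreasing in $t$.
We have $b\leq1/X$ and $(1+b)\log(1+b)\leq b+b^2/2$, so
\begin{align*}
t\frac{\partial}{\partial t}\log C_t(r)&=\frac{X\log X}{X-1}-1+\frac{b\log b}{(1+b)\log(1+b)}\\
&\leq\Bigl(\frac X{X-1}-\frac{2X}{2X+1}\Bigr)\log X-1=\frac{3\log X}{2X-1-X^{-1}}-1 .
\end{align*}
This is negative, because $2X-1-X^{-1}-3\log X$ vanishes at $X=1$ and has derivative $(2X-1)(X-1)/X^2>0$ for $X>1$.

It follows that $F(s)\geq-2\log r-C_1(r)$, where $r=q^{\sigma-1/2}$, with equality for $\tau=\pi/\log q$.
So $\alpha_q(\tau)\geq\alpha_q(\pi/\log q)=\beta_q$, and the first assertion follows from (a) and (c).

Now let $\tau=\pi/\log q$ and $\theta=A(q)/(\sqrt q-1)$.
If $\theta=1$, some family has $t_1=1$ and hence $t_m=0$ for $m>1$. Then \eqref{rate} gives $\lambda=F$ on this line, and $\sigma_q(\tau)=\beta_q$.
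If $\theta<1$, every family has $t_1\leq\theta$, and \eqref{rate} gives
\[
\lambda(s)\geq F(s)+(1-\theta)\bigl(C_1(r)-C_2(r)\bigr).
\]
The right side is continuous and it is positive at $\sigma=\beta_q$, so $\sigma_q(\tau)>\beta_q$. This proves the Corollary.

For example $\beta_4=0.373\ldots$, while the half-plane of \cite{glli} is $\sigma<0$ for $q=4$.
In general $C_1(r)<r$, which gives $\beta_q>\frac12-\frac{0.352}{\log q}$.

\begin{xrem}
The equality $\sigma_q(\tau)=\alpha_q(\tau)$ is not confined to square $q$.
By \eqref{sandwich} it holds whenever the supremum defining $F(\alpha_q(\tau)+i\tau)$ is attained at an even $m$.
This happens for $\tau=\pi/(2\log q)$, since $c_1(ir)<c_2(ir)=C_2(r)$ and $c_m(ir)\leq C_m(r)<C_2(r)$ for $m>2$.
So for every $q$ the number $\sigma_q(\pi/(2\log q))$ is the solution $\sigma<\frac12$ of
\[
(1-2\sigma)\log q=\frac{q-1}{2}\log\bigl(1+q^{2\sigma-2}\bigr).
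\]
\end{xrem}

\small
\begin{thebibliography}{HD}

\baselineskip=17pt

\bibitem{baro} S. Ballet, R. Rolland, \emph{Lower bounds on the class number of algebraic function fields defined over any finite field}, Journal de Th\'eorie des Nombres de Bordeaux 24 (2012), arXiv:1103.2161.
\bibitem{cpp} J. Caro, F. Pazuki, R. Pengo, \emph{On Diophantine properties for values of Dedekind zeta functions}, arXiv:2502.20910 (2025).
\bibitem{cho} S. Chowla, \emph{Improvement of a theorem of Linnik and Walfisz}, Proceedings of the London Mathematical Society (2) 50, 423-429 (1949).
\bibitem{gast} A. Garcia, H. Stichtenoth, \emph{On the asymptotic behaviour of some towers of function fields over finite fields}, Journal of Number Theory 61, 248-273 (1996).
\bibitem{gela} X. G\'en\'ereux, M. Lal\'in, \emph{On the Northcott property of Dedekind zeta functions}, arXiv:2209.13854 (2022).
\bibitem{glli} X. G\'en\'ereux, M. Lal\'in, W. Li, \emph{On the Northcott property of zeta functions over function fields}, arXiv:2202.08783 (2022).
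\bibitem{hst} F. Hess, H. Stichtenoth, S. Tutdere, \emph{On the invariants of towers of function fields over finite fields}, arXiv:1111.5600 (2011).
\bibitem{leb} P. Lebacque, \emph{On Tsfasman--Vl\u{a}du\c{t} invariants of infinite global fields}, International Journal of Number Theory 6 (2010), arXiv:0801.0972.
\bibitem{nixi} H. Niederreiter, C. Xing, \emph{Rational points on curves over finite fields: theory and applications}, Cambridge University Press (2001).
\bibitem{pape} F. Pazuki, R. Pengo, \emph{On the Northcott property for special values of $L$-functions}, Revista Matem\'atica Iberoamericana 40 (2024).
\bibitem{ser} J.-P. Serre, \emph{Rational points on curves over finite fields}, Documents Math\'ematiques 18, Soci\'et\'e Math\'ematique de France (2020).
\bibitem{sou} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Annals of Mathematics 170, 981-993 (2009).
\bibitem{sti} H. Stichtenoth, \emph{Algebraic function fields and codes}, second edition, Springer (2009).
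\bibitem{tsvl} M. Tsfasman, S. Vl\u{a}du\c{t}, \emph{Infinite global fields and the generalized Brauer--Siegel theorem}, Moscow Mathematical Journal 2, 329-402 (2002).
\bibitem{zyk} A. Zykin, \emph{Asymptotic properties of zeta functions over finite fields}, arXiv:1310.6107 (2013).
\end{thebibliography}
\end{document}
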